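\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{braket}
\begin{document}

\title{Polarization Coding for Birefringence-Tolerant Light Shift Cancellation in Trapped-Ion Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lasers that drive trapped-ion gates shift the qubit frequency and so convert optical noise into dephasing. A magic polarization can cancel the shift, but birefringence in the beam path restores it. Here we show theoretically that every static polarization leaves a residual at least quadratic in the intensity and birefringence errors, and that a mode-locked laser whose polarization changes from pulse to pulse reduces this residual to a cubic one. For $^{171}\mathrm{Yb}^+$ at 355 nm, one phase modulator and a 0.4\% change of repetition rate suffice. The two- and four-photon shifts of the clock qubit then vanish at all intensities, and their sum has zero gradient and Hessian at the operating point. We also bound all higher-order processes. For a 1\% intensity error and 10 mrad of birefringence the shift stays below 0.2 mHz, compared with 24 Hz for static magic polarization. The same modulator protects either Zeeman qubit. Through four-photon order, longer codes make all three qubits simultaneously stationary in intensity and independent of birefringence.
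\end{abstract}

\maketitle

Hyperfine qubits in trapped ions can stay coherent in the dark for an estimated hour~\cite{wang}. Most entangling gates and quantum simulations, however, expose them to intense off-resonant light. The resulting differential AC Stark shift follows every change in the power and polarization of the beam, and it limits how long the light can be left on~\cite{haffner,tu}.

Two remedies are established for hyperfine transitions. Magic polarization cancels the scalar shift with a vector shift~\cite{flambaum,lundblad,derevianko,kim}. Magic intensity uses a term quadratic in the intensity to make the shift stationary~\cite{carr,yang,li}. In ions, magic polarization was demonstrated with $^{133}\mathrm{Ba}^+$~\cite{vizvary}. Tu \emph{et al.} tuned the polarization of a 355 nm pulsed laser and raised the coherence time of an illuminated $^{171}\mathrm{Yb}^+$ clock qubit from 0.478 ms to 55.6 ms, against 331 ms in the dark~\cite{tu}. A residual shift limited that qubit, polarization errors limited the Zeeman qubit, and the two required different settings. Parks \emph{et al.} have since reached a residual of 0.21(4) Hz, a 2000-fold suppression, with continuous-wave (cw) light at 532 nm~\cite{parks}. These methods rely on a precise helicity at the ion, behind mirrors, lenses and a vacuum window.

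In this work we relax that requirement by using the four-photon shift of the frequency comb. This shift is well understood~\cite{mizrahi,lee,jung}. It is compensated in entangling gates~\cite{yale}, and Mizrahi \emph{et al.} noted that for two combs it vanishes at a suitable offset frequency~\cite{mizrahi}. Fast polarization modulation is also a standard tool~\cite{berkeland,robens}. Our contribution is a periodic sequence of polarizations, or code, whose four-photon shift cancels the error that birefringence produces in the two-photon shift. We prove that it passes a limit obeyed by all static polarizations and that it is optimal through four-photon order. All results are analytical, and we report no experiment or simulation.

We consider the $^2S_{1/2}$ manifold of $^{171}\mathrm{Yb}^+$ and write $\delta_m$ for the light shift of the transition $\ket{0,0}\leftrightarrow\ket{1,m}$. The clock qubit has $m=0$ and the Zeeman qubits have $m=\pm1$. Eliminating the excited states gives the standard effective Hamiltonian~\cite{mizrahi,lee,tu} ($\hbar=1$)
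\begin{align}
H={}&\omega_{\rm hf}P+2\mu_BBJ_z\notag\\
&+IT\sum_n f(t-nT)\left(-a\,e_nP+2v\,h_n\,\hat{\mathbf k}\cdot\mathbf J\right).
\label{eq:H}
\end{align}
Here $P$ projects onto $F=1$, $\mathbf J$ is the electron spin, $I$ is the mean intensity, $T=1/\nu_{\rm rep}$, and $f\ge0$ is the pulse envelope with unit area. The constants $a$ and $v$ are the scalar and vector shift coefficients. Pulse $n$ has relative energy $e_n$, with mean one, and weighted helicity $h_n=e_n(|\epsilon_-|^2-|\epsilon_+|^2)$. The beam direction $\hat{\mathbf k}$ is parallel to $\mathbf B$ unless stated otherwise.

Let $\mathbf S_n$ be the intended Stokes vector of pulse $n$, with $|\mathbf S_n|=e_n$. Lossless optics rotate all these vectors together, so the ion sees
\begin{equation}
h_n=\mathbf u\cdot\mathbf S_n,\quad
\mathbf u=(\sin\xi\cos\varphi,\ \sin\xi\sin\varphi,\ \cos\xi).
\end{equation}
Ideal optics give $\xi=0$, and stray birefringence tilts $\mathbf u$ by at most its retardance. We regard $\xi$, $\varphi$ and the intensity error $\eta=I/I_0-1$ as unknown but constant during one shot.

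For numerical values we use the parameters of Ref.~\cite{tu}: $B=11.343$ G, pulse duration $\tau_p=12.883$ ps, and $I_0=3.384\times10^8\ \mathrm{W/m^2}$. They give $aI_0/2\pi=180.6$ Hz and $vI_0/2\pi=473.8$ kHz. The sign of our scalar term follows Ref.~\cite{lee} and differs from the arXiv version of Ref.~\cite{tu} (Supplementary Note 1).

The field mixes the clock states, with $\tan\beta=2\mu_BB/\omega_{\rm hf}$ and dressed splitting $\omega_0=\omega_{\rm hf}/\cos\beta$. Define $a_0=a\cos\beta$ and $a_\pm=(a+a_0)/2$. Expand the code as $h_n=\sum_\alpha\hat h_\alpha e^{-i\alpha n}$, with mean $\bar h=\hat h_0$. Through four-photon order, that is, through $I^2$, the clock shift is (Supplementary Note 2)
\begin{align}
\delta_0&=-a_0I+2vI\bar h\sin\beta+gI^2\sum_\alpha|\hat h_\alpha|^2\Lambda(\alpha),
\label{eq:clock}\\
\Lambda(\alpha)&=\kappa+\frac{\sin x}{\cos\alpha-\cos x},\qquad x=\omega_0T,
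\label{eq:Lambda}
\end{align}
where $g=\rho Tv^2\cos^2\beta$. The pulse shape enters through two numbers, here $\rho=0.7779$ and $\kappa=0.5894$. The Zeeman shifts obey, to all orders,
\begin{equation}
\delta_{\pm}=\tfrac12(\delta_0-aI)\pm vI\bar h .
\label{eq:zeeman}
\end{equation}

We first determine what a static polarization can achieve. The vector term in Eq.~\eqref{eq:H} then depends only on the product $Ih$. Through four-photon order each shift therefore has the form $\delta_m=-a_mI+G_m(Ih)$, for cw or pulsed light and for any field and beam direction. It follows that
\begin{equation}
I\,\partial_I\delta_m-h\,\partial_h\delta_m=-a_mI .
\label{eq:sum}
\end{equation}
An elliptical polarization is thus linearly sensitive to intensity, to birefringence, or to both. In particular, at the extremum in $h$ considered in Ref.~\cite{tu}, the intensity slope is the same as for linear polarization.

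Circular light can avoid the linear terms, but a quadratic one remains. The average of $\mathbf u\cdot\mathbf S$ over $\varphi$ is $h\cos\xi$, where $h$ is the intended helicity, so some $\varphi$ gives exactly this value. The settings $(I_0,h\cos\xi)$ and $(I_0\cos\xi,h)$ have the same $G_m$. If the allowed errors include a tilt $\xi$ and a fractional intensity drop $1-\cos\xi$, every static polarization therefore satisfies
\begin{equation}
\max\delta_m-\min\delta_m\ \ge\ a_mI_0(1-\cos\xi).
\label{eq:limit}
\end{equation}

A code has more freedom. In terms of the vector $\mathbf y=I\mathbf u$, Eq.~\eqref{eq:clock} reads $\delta_0=-a_0|\mathbf y|+\Pi(\mathbf y)$, where $\Pi$ is a quadratic polynomial without constant term. The gradient and Hessian of $\delta_0$ vanish at $\mathbf y=(0,0,I_0)$ exactly when those of $\Pi$ match those of $a_0|\mathbf y|$. This fixes $\Pi=a_0[y_3+(y_1^2+y_2^2)/2I_0]$, and hence
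\begin{align}
\delta_0&=a_0I(1-\cos\xi)\left[\eta-\tfrac12(1+\eta)(1-\cos\xi)\right]\notag\\
&\simeq a_0I_0\left(\tfrac12\eta\xi^2-\tfrac18\xi^4\right).
\label{eq:target}
\end{align}
This shift vanishes at all intensities when $\xi=0$. Because $\Pi$ is unique, no code can also remove the cubic term at four-photon order.

Equation~\eqref{eq:target} requires a nonzero mean helicity that produces no four-photon shift. A cw beam along $\mathbf B$ cannot provide this, even if modulated at frequencies below $\omega_0$, because each Fourier component then pushes the clock levels apart. A comb has beat notes on both sides of $\omega_0$, and $\Lambda$ takes both signs.

We realize Eq.~\eqref{eq:target} with a polarizer, an electro-optic modulator and a quarter-wave plate. The polarizer makes an angle $\vartheta$ with one axis of the modulator. The modulator inserts a phase $\phi_n$ between its two axes, and the plate converts those axes into the two circular polarizations. The code is
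\begin{align}
\mathbf S_n&=(w\cos\phi_n,\ w\sin\phi_n,\ z),\notag\\
\phi_n&=\frac{\pi n}{4}+(-1)^n\psi,
\label{eq:code}
\end{align}
with $z=\cos2\vartheta$ and $w=\sin2\vartheta$. All pulses have the same energy and ellipticity. Only the orientation of the ellipse changes, with a period of eight pulses.

Since $e^{i\phi_n}=\cos\psi\,e^{i\pi n/4}+i\sin\psi\,e^{-3i\pi n/4}$, the helicity at the ion has mean $z\cos\xi$ and Fourier components at $\pm\pi/4$ and $\pm3\pi/4$. Equation~\eqref{eq:clock} becomes
\begin{align}
\delta_0={}&-a_0I+2vIz\sin\beta\cos\xi\notag\\
&+gI^2z^2\Lambda(0)\cos^2\xi+\tfrac12qI^2\sin^2\xi,
\label{eq:codeshift}\\
q={}&gw^2\left[\Lambda(\tfrac\pi4)\cos^2\psi+\Lambda(\tfrac{3\pi}4)\sin^2\psi\right].
\label{eq:q}
\end{align}
It equals Eq.~\eqref{eq:target} under the three conditions
\begin{equation}
z=z_0\equiv\frac{a}{2v\tan\beta},\qquad
\cot\frac x2=-\kappa,\qquad q=\frac{a_0}{I_0}.
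\label{eq:conditions}
\end{equation}
The first is the known magic helicity, here $z_0=0.0759$ or $\vartheta=42.82^\circ$. The second sets $\Lambda(0)=0$ and holds at $\nu_{\rm rep}=118.524$ MHz, compared with 118.993 MHz in Ref.~\cite{tu}. The third gives $\psi=0.189$ rad (Supplementary Note 3). Physically, birefringence weakens the compensating vector shift by the factor $\cos\xi$. It also turns the rotating ellipse into an oscillating helicity, whose four-photon shift makes up the deficit.

With the leading terms cancelled, processes involving six or more photons could dominate. We bound all of them in Supplementary Note 4. There is a value of $\psi$ within 0.002 rad of 0.189 rad for which the exact Floquet shift of Eq.~\eqref{eq:H} satisfies
\begin{equation}
\frac{|\delta_0|}{2\pi}\le\left(4\times10^{-5}+125\,|\eta|\,\xi^2+190\,\xi^4\right)\mathrm{Hz}
\label{eq:bound}
\end{equation}
for all $0\le I\le1.1I_0$, all $\xi\le0.1$ and all $\varphi$. This is our main result. Even with a 10\% intensity error and 0.1 rad of birefringence, the shift accumulates at most 0.3 rad of phase during the 331 ms dark coherence time of Ref.~\cite{tu}.

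The same code protects either Zeeman qubit. By Eqs.~\eqref{eq:zeeman} and \eqref{eq:codeshift}, $\delta_\pm$ takes the form of Eq.~\eqref{eq:target}, with $a_\pm$ in place of $a_0$, when
\begin{equation}
z=\frac{a_\pm}{v(\sin\beta\pm1)},\qquad q=\frac{2a_\pm}{I_0}.
\label{eq:zcond}
\end{equation}
These conditions give $z\simeq\pm3.8\times10^{-4}$ and $\psi=0.200$ rad. Over the same range of errors, and without retuning $\psi$, the exact shift obeys
\begin{equation}
\frac{|\delta_\pm|}{2\pi}\le\left[10^{-6}+(100|\eta|+1.5)\,\xi^2+95\,\xi^4\right]\mathrm{Hz}.
\label{eq:zbound}
\end{equation}
Table~\ref{tab:compare} compares both bounds with static polarization.

\begin{table}[t]
\caption{Calculated peak-to-peak variation of the qubit frequency, in Hz, for $|\eta|\le\varepsilon$ and $\xi\le\varepsilon$. All rows use the same atomic coefficients and mean intensity. Static rows are evaluated through four-photon order, and coded rows include all orders.}
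\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lcc}
Setting & $\varepsilon=0.01$ & $\varepsilon=0.1$\\ \hline
Clock, cw magic helicity & $\ge47$ & $\ge470$\\
Clock, pulsed, extremum in $h$ & $\ge3.6$ & $\ge140$\\
Any static setting, Eq.~\eqref{eq:limit} & $\ge9.0\times10^{-3}$ & $\ge0.90$\\
Clock, coded & $\le3.4\times10^{-4}$ & $\le0.29$\\ \hline
Zeeman, static magic helicity & $\ge9.4\times10^{3}$ & $\ge9.4\times10^{4}$\\
Zeeman, coded & $\le5.1\times10^{-4}$ & $\le0.25$
\end{tabular}
\end{ruledtabular}
\end{table}

More is possible if the energy and polarization of each pulse can be chosen freely (Supplementary Note 5). First, Eq.~\eqref{eq:target} can be realized at any repetition rate with $\sin x\ne0$ and any field with $z_0<1$, which here means $B>0.86$ G. A code of six equal-energy pulses does so at the unchanged rate of Ref.~\cite{tu}. Second, for an oblique beam and generic $B$ and $\nu_{\rm rep}$, a single code gives
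\begin{equation}
\delta_m=-a_mI\left(1-\frac{I}{2I_0}\right),\qquad m=0,\pm1,
\label{eq:all}
\end{equation}
for every $\mathbf u$. The clock qubit and both Zeeman qubits are then stationary at the same intensity, whatever the birefringence. These two results hold through four-photon order. We have not bounded their higher-order corrections.

The protection covers intensity and common polarization rotations, including errors of the wave plate and the bias of the modulator. Other parameters still enter linearly. The polarizer angle contributes 4.7 Hz/mrad for the clock qubit and 0.95 kHz/mrad for a Zeeman qubit, as it does without the code. The clock shift also changes by 0.2 mHz per hertz of repetition rate and by 0.35 Hz per percent of pulse duration. Errors of up to $\Delta\phi$ in the modulator phases have no effect at $\xi=0$, but through four-photon order they can restore a fraction $\Delta\phi$ of the static sensitivity to $\xi$. The bounds assume ideal settings and no polarization-dependent loss.

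Equation~\eqref{eq:H} omits small atomic corrections~\cite{parks}, so the working point would have to be calibrated. It also omits photon scattering, about $2\ \mathrm{s^{-1}}$ at $I_0$, which the code does not remove. Finally, as in Refs.~\cite{tu,parks}, we have treated one beam. A second beam with the same code and its ellipse turned by $90^\circ$ retains the full Raman coupling, since $|\epsilon_-^*\epsilon_-'-\epsilon_+^*\epsilon_+'|=1$ for every pulse. The four-photon cross term between the beams would still need the methods of Refs.~\cite{mizrahi,yale}.

In conclusion, a static polarization leaves a light shift at least quadratic in the intensity and birefringence errors, whereas an eight-pulse code reduces it to the optimal cubic form. The four-photon shift that complicates magic polarization with pulsed lasers is what makes this possible. A microwave Ramsey measurement with a variable retarder after the modulator would test Eq.~\eqref{eq:target} directly.

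\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplementary materials for ``Polarization Coding for Birefringence-Tolerant Light Shift Cancellation in Trapped-Ion Qubits''}

\section*{Supplementary Note 1 - Effective Hamiltonian in the Dressed Basis}

Let $\Delta_J$ be the laser frequency minus the frequency of the transition from $F=0$ to $^2P_J$, and let $g_J$ be the coupling strengths of Ref.~\cite{tu}. Then
\begin{equation}
a=\frac{\omega_{\rm hf}}{12}\left(\frac{g_{1/2}^2}{\Delta_{1/2}^2}+\frac{2g_{3/2}^2}{\Delta_{3/2}^2}\right),\qquad
v=\frac1{12}\left(\frac{g_{1/2}^2}{\Delta_{1/2}}-\frac{g_{3/2}^2}{\Delta_{3/2}}\right).
\end{equation}
We use the magnitudes given there, $a/2\pi=5.337\times10^{-7}$ and $v/2\pi=1.40\times10^{-3}$ in units of $\mathrm{Hz\,m^2/W}$. The mean excited population is $aI_0/\omega_{\rm hf}=1.4\times10^{-8}$. Linewidths of $2\pi\times(20\text{--}26)$ MHz give the scattering rate quoted in the main text.

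The $F=1$ level lies above $F=0$, so its detuning is $\Delta_J+\omega_{\rm hf}$ and the scalar differential shift is $-aI$, as in Ref.~\cite{lee}. The arXiv version of Ref.~\cite{tu} uses $\Delta_J-\omega_{\rm hf}$ and obtains $+aI$. Its threshold of 15.557 G for a zero crossing depends on that sign. With the negative sign, a static polarization gives zero crossings at $I_0$ for any field, but they move with intensity and remain subject to Eq.~\eqref{eq:sum}. Our construction works with either sign, since reversing $a$ only reverses the required $z$ and $q$.

For $\hat{\mathbf k}\parallel\mathbf B$, Eq.~\eqref{eq:H} conserves $m_F$. Let $X$ and $Z$ be Pauli matrices in the dressed clock basis. In this block
\begin{equation}
2P=1+Z\cos\beta-X\sin\beta,\qquad 2J_z=Z\sin\beta+X\cos\beta,
\end{equation}
so the traceless part of the Hamiltonian is
\begin{gather}
H_c=\frac{\omega_0}2Z+\frac12\sum_nf(t-nT)(\zeta_nZ+\theta_nX),
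\label{eq:Hc}\\
\zeta_n=IT(2vh_n\sin\beta-ae_n\cos\beta),\qquad
\theta_n=IT(2vh_n\cos\beta+ae_n\sin\beta).
\label{eq:kicks}
\end{gather}
Let $U$ be its propagator over a code period of $N$ pulses. The exact shift is defined by
\begin{equation}
\tfrac12\operatorname{tr}U=\cos\left[(\omega_0+\delta_0)NT/2\right],
\label{eq:trace}
\end{equation}
on the branch that is continuous in $I$ and vanishes at $I=0$. It is analytic near $I=0$ when $\sin(Nx/2)\neq0$.

The trace part moves both clock levels by $-aI/2$, so $\ket{0,0}$ moves by $-(aI+\delta_0)/2$. The states $\ket{1,\pm1}$ are uncoupled and move by exactly $-aI\pm vI\bar h$. Subtraction gives Eq.~\eqref{eq:zeeman}.

\section*{Supplementary Note 2 - Four-Photon Shift of a Coded Pulse Train}

First-order Floquet perturbation theory gives the shift $\bar\zeta/T$, which is the part of Eq.~\eqref{eq:clock} linear in $I$. At second order the diagonal terms cancel between opposite frequencies. The coupling $V(t)X$, with $V(t)=\sum_\nu V_\nu e^{-i\nu t}$, increases the splitting by
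\begin{equation}
2\sum_\nu\frac{|V_\nu|^2}{\omega_0-\nu},\qquad
V_\nu=\frac{\hat\theta_\alpha\hat f(\nu)}{2T},\qquad
\nu=\nu_k=\frac{\alpha+2\pi k}{T},
\label{eq:second}
\end{equation}
where $\hat f(\nu)=\int f(t)e^{i\nu t}dt$. We take $f$ to be supported in $|t|<T/2$. Its autocorrelation $c(t)$ is then even and supported in $|t|<T$, and $|\hat f(\nu)|^2=\int c(t)e^{i\nu t}dt$.

Expanding $e^{i\omega_0t}$ on $0<t<T$ in the functions $e^{i\nu_kt}$, and conjugating the result for negative $t$, gives
\begin{equation}
\sum_k\frac{e^{i\nu_kt}}{\omega_0-\nu_k}
=\frac T2\left[\cot\frac{x-\alpha}2-i\operatorname{sgn}t\right]e^{i\omega_0t},\qquad 0<|t|<T.
\end{equation}
Integration against $c(t)$ yields
\begin{equation}
\sum_k\frac{|\hat f(\nu_k)|^2}{\omega_0-\nu_k}
=\frac{\rho T}2\left[\cot\frac{x-\alpha}2+\kappa\right],\qquad
\rho=|\hat f(\omega_0)|^2,\qquad
\rho\kappa=2\int_0^\infty c(t)\sin\omega_0t\,dt .
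\label{eq:combsum}
\end{equation}
Because $\theta_n$ is real, $\alpha$ and $-\alpha$ carry equal weight. The mean of their two cotangents is $\sin x/(\cos\alpha-\cos x)$. The term of order $I^2$ is therefore exactly
\begin{equation}
\frac{\rho}{4T}\sum_\alpha|\hat\theta_\alpha|^2\Lambda(\alpha).
\end{equation}

In the general four-photon statements we omit the off-diagonal part of the scalar operator. It adds only $4.8\times10^{-7}e_n$ to $h_n$ in $\theta_n$, and omitting it gives Eq.~\eqref{eq:clock}. For the eight-pulse code this part is constant and is multiplied by $\Lambda(0)=0$, so the omission has no effect. It is retained throughout Supplementary Note 4.

\section*{Supplementary Note 3 - Numerical Values of the Working Point}

We use $f(t)=\tau_p^{-1}\operatorname{sech}(\pi t/\tau_p)$~\cite{mizrahi}. Truncation at $|t|=T/2$ removes a fraction of its area below $e^{-1000}$. Its autocorrelation is $c(t)=2t/[\tau_p^2\sinh(\pi t/\tau_p)]$. With $\omega_0/2\pi=12.642852$ GHz, set $\lambda=\omega_0\tau_p/\pi=0.32576$. Expanding $1/\sinh$ in exponentials gives
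\begin{equation}
\rho=\operatorname{sech}^2\frac{\pi\lambda}2=0.77791,\qquad
\rho\kappa=\frac{16\lambda}{\pi^2}\sum_{j=1,3,5,\dots}\frac{j}{(j^2+\lambda^2)^2}=0.45848 .
\end{equation}
As a check, the comb factor of Refs.~\cite{lee,tu} equals $\rho\Lambda(0)\,\tilde x/2$, where $\tilde x$ is $x$ reduced to $(-\pi,\pi)$. At 118.993 MHz this gives 0.971, the value tabulated in Ref.~\cite{tu}. At that rate and at $I_0$, the static clock shift is
\begin{equation}
\delta_0/2\pi=\left(-180.6+2380\,h+1.473\times10^4\,h^2\right)\mathrm{Hz}.
\end{equation}
For cw light the last coefficient is 35.5. Together with Eqs.~\eqref{eq:zeeman}--\eqref{eq:limit}, these values give the static rows of Table~\ref{tab:compare}.

The condition $\Lambda(0)=0$ means $x=\pi+2\arctan\kappa$ modulo $2\pi$. We choose $x/2\pi=106.6695$, for which
\begin{equation}
\sin x=-0.8749,\quad\cos x=-0.4844,\quad\sin4x=-0.8997,\quad
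\Lambda(\pi/4)=-0.1449,\quad\Lambda(3\pi/4)=4.517 .
\end{equation}
Here $gI_0^2/2\pi=9259$ Hz. With $z=z_0$, Eq.~\eqref{eq:q} becomes
\begin{equation}
qI_0^2/2\pi=9205\left(4.662\sin^2\psi-0.1449\right)\mathrm{Hz},
\label{eq:qnum}
\end{equation}
which equals 180.6 Hz at $\psi=0.189$. The sensitivities in the main text follow by differentiating Eq.~\eqref{eq:codeshift}, using $\partial_x\Lambda(0)=-(1+\kappa^2)/2$ and $\tau_p\,d\kappa/d\tau_p=0.66$.

\section*{Supplementary Note 4 - Bound on the Shift to All Orders}

Impose the first two conditions of Eq.~\eqref{eq:conditions} and leave $\psi$ free. Write $p=1-\cos\xi$, $s=\sin\xi$, $r=\sin\beta$ and $\Theta=2vIT$. Equation~\eqref{eq:kicks} becomes
\begin{equation}
\zeta_n=\Theta r\,d_n,\qquad
\theta_n=\Theta\left(\frac{z_0}{\cos\beta}+d_n\cos\beta\right),\qquad
d_n=-z_0p+ws\cos(\phi_n-\varphi).
\end{equation}
For the eight-pulse propagator define
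\begin{equation}
\Phi=\tfrac12\operatorname{tr}U-\cos4x,\qquad D=-\frac{\Phi}{4T\sin4x}.
\end{equation}
Then $|D|/2\pi\le5.25\times10^6\,|\Phi|$ Hz. By Eq.~\eqref{eq:trace} and the mean value theorem, $\delta_0$ and $D$ agree to within 0.1\% as long as $|\Phi|<10^{-6}$. The estimates below keep $\Phi$ in that range for all $0\le I\le1.1I_0$, so it suffices to bound $D$.

\emph{Symmetry.} Treat $I$, $p$ and $s$ as independent variables. Since $\phi_{n+2}=\phi_n+\pi/2$ and the trace is cyclic, $\Phi$ is invariant under $\varphi\to\varphi+\pi/2$. The coefficient of $s^j$ is a homogeneous polynomial of degree $j$ in $(\cos\varphi,\sin\varphi)$. It therefore vanishes for odd $j$ and is independent of $\varphi$ for $j=2$.

\emph{Majorant.} Expand $U$ in a Dyson series about $\omega_0Z/2$. A term with an odd number of factors $X$ is traceless. Every other operator product is unitary, so its half trace has modulus at most one. Also $\sum_n\cos^2(\phi_n-\varphi)=4$, and hence $\sum_n|\cos(\phi_n-\varphi)|\le4\sqrt2$. Summing the absolute values of the time-ordered integrals shows that each Taylor coefficient of $\Phi$ in $(I,p,s)$ is bounded in modulus by the corresponding coefficient of
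\begin{equation}
M=e^{r(Ap+Ks)}\cosh(A+Ap+Ks),\qquad
A=\frac{4\Theta z_0}{\cos\beta},\qquad K=2\sqrt2\,\Theta .
\label{eq:M}
\end{equation}
This holds for every $\psi$ and $\varphi$. Both $A$ and $K$ are proportional to $I$. At $I_0$ we have $\Theta=0.05024$, $A<0.0153$, $K<0.1422$ and $r<2.52\times10^{-3}$.

\emph{Decomposition.} Expanding Eq.~\eqref{eq:trace} with the result of Supplementary Note 2 gives
\begin{equation}
D=-a_0Ip+\tfrac12qI^2s^2+2T\cot(4x)\,(a_0Ip)^2+D_{\ge3},
\end{equation}
where $D_{\ge3}$ contains the powers $I^3$ and higher. In the terms proportional to $s^2p^0$, substitute $s^2=2p-p^2$. This gives
\begin{equation}
D=D_0(I)+L(I)\,p+E,
\end{equation}
where $L$ is independent of $\varphi$ and $E=O(\xi^4)$. We bound the three parts in turn.

\emph{The term $D_0$.} At $\xi=0$ all pulses act identically, with $\zeta_n=0$ and $\theta_n/2=A/8$. We may therefore use Eq.~\eqref{eq:trace} with $N=1$. The half trace is even in $I$, and its $I^2$ term vanishes because $\Lambda(0)=0$. For $I\le1.1I_0$ it differs from $\cos(x/2)$ by at most
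\begin{equation}
\cosh(A/8)-1-\tfrac12(A/8)^2<8.2\times10^{-13}.
\end{equation}
Dividing by $\pi T|\sin(x/2)|$, with $|\sin(x/2)|=0.8615$, gives $|D_0|/2\pi<3.7\times10^{-5}$ Hz.

\emph{The term $L$.} Write $L=-a_0I+qI^2+\sum_{k\ge3}\ell_k(I/I_0)^k$. The coefficient of $p$ in $M$ plus twice the coefficient of $s^2$ is
\begin{equation}
A(r\cosh A+\sinh A)+K^2\left[(1+r^2)\cosh A+2r\sinh A\right].
\end{equation}
Its parts of degree three and four in $I$ are $rA^3/2+2rAK^2$ and $A^4/6+(1+r^2)A^2K^2/2$. Hence $|\ell_3|/2\pi<8.3$ Hz and $|\ell_4|/2\pi<12.5$ Hz. The remaining terms total less than 0.01 Hz, even with the weights used in Eq.~\eqref{eq:L} below. Thus $L(I_0)$ differs from $qI_0^2-a_0I_0$ by less than $2\pi\times21$ Hz.

By Eq.~\eqref{eq:qnum}, $qI_0^2/2\pi$ rises from about 42 Hz at $\psi=0.18$ to about 360 Hz at $\psi=0.20$. Since $L(I_0)$ is continuous in $\psi$, it has a zero in this interval. Fix $\psi$ at that zero. Then $|qI_0^2-a_0I_0|<2\pi\times21$ Hz, which places $\psi$ within 0.002 of 0.189. Eliminating $q$ with $L(I_0)=0$ gives
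\begin{equation}
L=a_0I\eta+(1+\eta)^2\sum_{k\ge3}\ell_k\left[(1+\eta)^{k-2}-1\right].
\end{equation}
For $-1\le\eta\le0.1$ it follows that
\begin{equation}
|L|\le|\eta|\left[1.1\,a_0I_0+\sum_{k\ge3}(k-2)\,1.1^{k-1}|\ell_k|\right]\le2\pi\times243\,|\eta|\ \mathrm{Hz}.
\label{eq:L}
\end{equation}
Since $p\le\xi^2/2$, we obtain $|Lp|/2\pi\le122\,|\eta|\,\xi^2$ Hz.

\emph{The term $E$.} Use Eq.~\eqref{eq:M} at $1.1I_0$, where $A<0.01683$ and $K<0.1565$, together with $s\le\xi\le0.1$ and $qI_0^2/2\pi<202$ Hz. The contributions are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Contribution & Leading coefficient in $M$ & Bound in units of $2\pi\,\xi^4$ Hz\\ \hline
$-qI^2p^2/2$ & & 31\\
$-p^2$ from the $s^2$ term of $D_{\ge3}$ & $K^2(A^2/4+rA)$ & 4\\
$s^2p$ & $K^2A(A+3r)/2$ & 14\\
$s^4$ & $K^4/24$ & 132\\
Other $p^2$ terms and all higher powers & & 1\\ \hline
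\end{tabular}
\end{center}
Thus $|E|/2\pi\le182\,\xi^4$ Hz. Adding the three parts proves Eq.~\eqref{eq:bound}.

\emph{Zeeman qubits.} Under Eq.~\eqref{eq:zcond}, $|z|<3.83\times10^{-4}$. For $I\le1.1I_0$, the unmodulated parts of $\sum_n|\theta_n|/2$ and $\sum_n|\zeta_n|/2$ are at most $A'=8.5\times10^{-5}$ and $A''=4.3\times10^{-5}$. The majorant is now $e^{A''+rKs}\cosh(A'+Ks)$, and odd powers of $s$ again drop out of $\Phi$. The terms of degree three and higher in $I$ total at most
\begin{equation}
1.7\times10^{-13}+5.4\times10^{-7}s^2+2.505\times10^{-5}s^4 .
\end{equation}
Let $u_1$ and $u_2$ be $4T$ times the two- and four-photon terms of $\delta_0$, so that $|u_1|\le4.3\times10^{-5}$ and $|u_2|\le4.7\times10^{-5}s^2$. The function $\cos(4x+u_1+u_2)$ differs from its expansion through $I^2$ by at most
\begin{equation}
|u_1u_2|+\tfrac12u_2^2+\tfrac16|u_1+u_2|^3<2\times10^{-14}+3\times10^{-9}s^2 .
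\end{equation}
By Eq.~\eqref{eq:trace} and the mean value theorem, $\delta_0/2\pi$ therefore differs from Eq.~\eqref{eq:codeshift} by less than $(2\times10^{-6}+3\xi^2+132\xi^4)$ Hz. Half of this error enters $\delta_\pm$ through Eq.~\eqref{eq:zeeman}. The leading term, Eq.~\eqref{eq:target}, contributes at most $(100|\eta|\xi^2+28\xi^4)$ Hz. Their sum proves Eq.~\eqref{eq:zbound}.

\section*{Supplementary Note 5 - Codes for Other Repetition Rates and for All Three Qubits}

This note concerns the shifts through order $I^2$. We begin with an explicit code for $\nu_{\rm rep}=118.993$ MHz, where
\begin{equation}
\Lambda(0)=1.598,\quad\Lambda(\pi/3)=2.622,\quad\Lambda(2\pi/3)=-1.379,\quad\Lambda(\pi)=-0.4025 .
\end{equation}
Take unit Stokes vectors with third component $z_0+(-1)^nd$ and azimuth $\pi n/3+(-1)^n\psi$. Let $w_\pm=[1-(z_0\pm d)^2]^{1/2}$. The transverse part has the Fourier weights
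\begin{equation}
W_\pm=\tfrac14\left(w_+^2+w_-^2\pm2w_+w_-\cos2\psi\right)
\end{equation}
at $|\alpha|=\pi/3$ and $2\pi/3$, respectively. Equation~\eqref{eq:clock} reduces to Eq.~\eqref{eq:target} when
\begin{equation}
z_0^2\Lambda(0)+d^2\Lambda(\pi)=0,\qquad
W_+\Lambda(\pi/3)+W_-\Lambda(2\pi/3)=\frac{a_0}{gI_0}=0.0196 .
\end{equation}
The solution is $d=0.151$ and $\psi=0.938$ rad.

Now let $\hat{\mathbf k}$ be neither parallel nor perpendicular to $\mathbf B$. The operator $\hat{\mathbf k}\cdot\mathbf J$ couples five pairs of dressed levels: $\ket{0,0}$ with each $\ket{1,m}$, and $\ket{1,0}$ with $\ket{1,\pm1}$. By the calculation of Supplementary Note 2, each level of a pair $(j,l)$ moves away from the other by
\begin{equation}
2Tv^2I^2\,|\bra j\hat{\mathbf k}\cdot\mathbf J\ket l|^2\,\rho_{jl}\sum_\alpha|\hat h_\alpha|^2\Lambda_{jl}(\alpha),
\end{equation}
where $\rho_{jl}$ and $\Lambda_{jl}$ are evaluated at the splitting $\omega_{jl}$. We call the parameters generic if the five numbers $\cos\omega_{jl}T$ are distinct and differ from $\pm1$. We also require $\rho_{jl}\ne0$, which holds for the sech envelope.

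Collect the three four-photon transition shifts into the vector $I^2\sum_\alpha|\hat h_\alpha|^2\mathbf R(\alpha)$. The pair $(\ket{0,0},\ket{1,m})$ gives $\mathbf R$ a simple pole at a point $\alpha_m\in(0,\pi)$. That pair shifts $\delta_m$ twice as much as the other two transitions. The three residues $\mathbf r_m$ are thus nonzero multiples of $(2,1,1)$, $(1,2,1)$ and $(1,1,2)$, which are linearly independent.

Choose six frequencies $\gamma_i$, one on each side of each pole, at distances $\Delta_i$ from it. As $\Delta_i\to0$, the vectors $\Delta_i\mathbf R(\gamma_i)$ tend to $\pm\mathbf r_m$. Their convex hull therefore eventually contains a fixed ball about the origin. Any target $\mathbf t\in\mathbb R^3$ can then be written as
\begin{equation}
\mathbf t=\sum_iW_i\mathbf R(\gamma_i),\qquad W_i\ge0,\qquad
\sum_iW_i=O\big(|\mathbf t|\max_i\Delta_i\big).
\end{equation}
Applying this to $-\sum_i\mathbf R(\gamma_i)$ also gives weights $\mu_i\ge1$ with $\sum_i\mu_i\mathbf R(\gamma_i)=0$.

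Make this choice for three targets $\mathbf t_1,\mathbf t_2,\mathbf t_3$, using 18 distinct frequencies in $(0,\pi)$. We can take all of them to be multiples of $2\pi/N$, with $N$ a prime large enough that no $\omega_{jl}NT$ is a multiple of $2\pi$. For $|z|<1$ and $\chi\ge0$, define the Stokes components
\begin{equation}
S_n^{(j)}=z\,\delta_{j3}+\sum_i\sqrt{2\big(W_i^{(j)}+\chi\mu_i^{(j)}\big)}\,\cos\big(\gamma_i^{(j)}n\big),\qquad j=1,2,3 .
\end{equation}
Distinct frequencies do not interfere at this order. For every $\chi$, the four-photon shifts are therefore
\begin{equation}
I^2\Big[z^2u_3^2\,\mathbf R(0)+\sum_ju_j^2\,\mathbf t_j\Big].
\end{equation}
For sufficiently small $\Delta_i$, the mean of $|\mathbf S_n|$ is below one at $\chi=0$. It is continuous in $\chi$ and grows without bound. Some $\chi$ thus gives the required mean pulse energy of one.

Choose $z=0$ and $\mathbf t_1=\mathbf t_2=\mathbf t_3=(a_-,a_0,a_+)/2I_0$. Then $\bar h=0$ for every $\mathbf u$, and $\sum_ju_j^2=1$ gives Eq.~\eqref{eq:all}.

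For a beam parallel to $\mathbf B$, apply the same argument to the single function $R=g\Lambda$. It has a simple pole in $(0,\pi)$ whenever $\sin x\ne0$. The choice $z=z_0$, $t_1=t_2=a_0/2I_0$ and $t_3=-gz_0^2\Lambda(0)$ then gives Eq.~\eqref{eq:target} for every field with $z_0<1$.

\end{document}
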